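\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{corollary}[equation]{Corollary}
\newtheorem{proposition}[equation]{Proposition}
\newtheorem{lemma}[equation]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[equation]{Definition}

\newcommand{\R}{\mathbb{R}}
\newcommand{\fg}{\mathfrak{g}}
\newcommand{\fh}{\mathfrak{h}}
\newcommand{\D}{\partial}
\newcommand{\La}{\Lambda}
\newcommand{\al}{\alpha}
\newcommand{\be}{\beta}
\newcommand{\de}{\delta}
\newcommand{\om}{\omega}
\newcommand{\eps}{\varepsilon}
\newcommand{\we}{\wedge}
\newcommand{\caln}{\mathcal{N}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\gr}{\operatorname{gr}}
\newcommand{\Ad}{\operatorname{Ad}}
\newcommand{\hn}[1]{[\![#1]\!]}
\newcommand{\av}[1]{\langle #1\rangle}

\begin{document}

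\begin{abstract}
We show that the Betti numbers of a nilpotent group are invariant under sublinear bilipschitz equivalences whose additive error is a small power of the radius, and in particular under $O(\log r)$-equivalences. More precisely, an equivalence with error $o(r^{1/(k+1)})$ induces an isomorphism, up to the page $E_{k+1}$, between the spectral sequences defined by the lower central series. The exponent is sharp for every $k\geq 1$. The dimensions of the images of cup products are also invariant under small power errors. This answers a question of Cornulier.
\end{abstract}

\title[Sublinear equivalences and the lower central series]{Sublinear bilipschitz equivalences and the spectral sequence of the lower central series}
\author{Claude}
\date{Autonomous unpublished manuscript}

\maketitle

\tableofcontents

\section{Introduction}

By Pansu's theorems \cite{P83,P89}, two simply connected nilpotent Lie groups have bilipschitz asymptotic cones exactly when their associated Carnot groups are isomorphic. Quasi-isometries preserve more. Shalom proved that they preserve the Betti numbers \cite{Sh}, and Sauer that they preserve the real cohomology algebra \cite{Sa}; see \cite{GK} for groups without lattices.

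Cornulier's sublinear bilipschitz equivalences \cite{C11,C19} interpolate between these two relations, by allowing an additive error $v(r)=o(r)$ at distance $r$ from the origin. Every simply connected nilpotent Lie group is equivalent to its Carnot group with error $O(r^e)$ for some $e<1$. In \cite[\S1.F]{C19} Cornulier asked how small the error can be. He left open whether $O(\log r)$ is possible even for the groups which cohomology distinguishes from their Carnot groups, such as Shalom's $7$-dimensional example and a $5$-dimensional example detected by Sauer's theorem. Lower bounds on the error have since been derived from Dehn functions for families of central products \cite{LIPT,GLP}. Here we obtain cohomological obstructions which apply to all nilpotent groups.

The terms used in the following statements are defined in Section~\ref{sec_prelim}.

Let $G$ and $H$ be simply connected nilpotent Lie groups, with Lie algebras $\fg$ and $\fh$ and associated Carnot algebras $\fg_\infty$ and $\fh_\infty$. The lower central series defines a filtration of the complex $\La^*\fg^*$ of left invariant forms. Its spectral sequence $(E_j(\fg),d_j)_{j\geq0}$ consists of bigraded algebras, and
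$$
E_0(\fg)=\La^*\fg_\infty^*\,,\qquad E_1(\fg)=H^*(\fg_\infty)\,,\qquad E_\infty(\fg)=\gr H^*(\fg)\,.
$$
A map $f:G\to H$ which is Lipschitz up to a sublinear error induces Lipschitz maps between the asymptotic cones. We call their Pansu differentials the asymptotic differentials of $f$.

\begin{theorem}
\label{thm_main}
Let $k\geq 0$ be an integer, let $f:G\to H$ be an $o(r^{1/(k+1)})$-Lipschitz map, and let $A:\fg_\infty\to\fh_\infty$ be an asymptotic differential of $f$. Then $\phi_0=A^*$ induces homomorphisms of bigraded algebras
$$
\phi_j:E_j(\fh)\longrightarrow E_j(\fg)\,,\qquad 0\leq j\leq k+1\,,
$$
such that $\phi_jd_j=d_j\phi_j$ and $\phi_{j+1}=H(\phi_j)$ for $j\leq k$. If $f$ is an $o(r^{1/(k+1)})$-equivalence, then the $\phi_j$ are isomorphisms.
\end{theorem}

The case $k=0$ is Pansu's theorem. In general $A$ is not a homomorphism $\fg\to\fh$, so $A^*$ is not a chain map $\La^*\fh^*\to\La^*\fg^*$. The size of the additive error determines how many differentials it has to respect. We write $b_q(\fg)=\dim H^q(\fg)$.

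\begin{corollary}
\label{cor_betti}
Suppose $G$ has step $s\geq2$, and let $q\geq 2$. If $G$ and $H$ are $o(r^{e})$-equivalent with
$$
e=\frac1{(q-1)(s-1)}\,,
$$
then $b_p(\fg)=b_p(\fh)$ for all $p\leq q$. In particular, all Betti numbers are invariant under $O(\log r)$-equivalence.
\end{corollary}

By passing to Malcev completions, one gets the same statement for finitely generated nilpotent groups. With a smaller exponent we can also control the images of cup products. We denote by $H^{q_1}\cdots H^{q_l}$ the span of the products of classes of degrees $q_1,\dots,q_l$.

\begin{theorem}
\label{thm_products}
For every $n$ there is an $e>0$ with the following property. If $\dim G=n$ and $H$ is $O(r^e)$-equivalent to $G$, then there is a linear isomorphism $H^*(\fh)\to H^*(\fg)$ which preserves degrees and filtrations, induces an algebra isomorphism $\gr H^*(\fh)\to\gr H^*(\fg)$, and maps $H^{q_1}(\fh)\cdots H^{q_l}(\fh)$ onto $H^{q_1}(\fg)\cdots H^{q_l}(\fg)$ for all $q_1,\dots,q_l\geq1$.
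\end{theorem}

None of these exponents depends on the multiplicative constant of the equivalence. Corollary~\ref{cor_betti} applies to Shalom's example, and Theorem~\ref{thm_products} applies to the $5$-dimensional one (see Section~\ref{sec_examples}). Hence neither group is $O(r^e)$-equivalent to its Carnot group for small $e>0$. We do not prove that the isomorphism in Theorem~\ref{thm_products} can be chosen to be multiplicative.

In Theorem~\ref{thm_main}, and in Corollary~\ref{cor_betti} for $q=2$, one cannot replace $o$ by $O$:

\begin{proposition}
\label{prop_sharp}
For every $k\geq1$ there are $O(r^{1/(k+1)})$-equivalent groups $G$ and $H$ of step $k+2$ such that $\dim E_{k+1}(\fg)\neq\dim E_{k+1}(\fh)$ and $b_2(\fg)\neq b_2(\fh)$.
\end{proposition}

The proofs are based on averages of pulled back forms. Antonelli and Young \cite{AY} used such averages for quasi-isometries, and \cite{MST} relates the cohomology isomorphisms induced by a quasi-isometry to its Pansu differentials. These arguments, like those of Shalom and Sauer, use an invariant measure on a space of quasi-isometries. The results on $L^p$ measure equivalence in \cite{DLIT,LP} also start from an invariant measure. When the error is unbounded, the translates of $f$ need not form a precompact family. We therefore work on a single large ball, smooth $f$ at the scale of the error, and obtain an approximate solution of a finite linear system. Estimating the pullback under a smoothed map by counting weights is a technique from \cite{Gr,KMX1}. A small scale counterpart of Theorem~\ref{thm_main}, in which Pansu pullback by a Sobolev map between Carnot groups acts on the spectral sequence of Rumin's filtration, is due to Kleiner, M\"uller and Xie \cite{KMX2}.

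\section{Preliminaries}
\label{sec_prelim}

\subsection{Dilations and weights}
Let $G$ have dimension $n$ and step $s$. We equip it with a left invariant Riemannian metric, write $|x|$ for the distance from $x$ to the identity, and let $B(r)=\{|x|<r\}$. We identify $G$ with $\fg$ by the exponential map.

Let $C^1\fg=\fg$ and $C^{i+1}\fg=[\fg,C^i\fg]$, and choose subspaces $V_i$ with $C^i\fg=V_i\oplus C^{i+1}\fg$. Put $\nu=\sum_i i\dim V_i$, and let $\de_r$ be the linear map which multiplies $V_i$ by $r^i$. For $r\geq1$ let $G_r$ be $\fg$ with the group law $\cdot_r$ for which $\de_r:G_r\to G$ is an isomorphism. Since $[V_i,V_j]\subset C^{i+j}\fg$, the product $x\cdot_ry$ is a polynomial in $x$, $y$ and $1/r$. Setting $1/r=0$ gives the Carnot group $G_\infty$, with Lie algebra $\fg_\infty$. Thus estimates on bounded subsets of $G_r$ are uniform in $r\in[1,\infty]$.

For $x=\sum x_i$ with $x_i\in V_i$, put $\hn x=\max_i\|x_i\|^{1/i}$. By \cite{Gu} there is a $C$ such that
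\begin{equation}
\label{eqn_ball_box}
C^{-1}(1+\hn x)\leq 1+|x|\leq C(1+\hn x)\,.
\end{equation}

Choose a basis $X_1,\dots,X_n$ of $\fg$ with $X_a\in V_{w_a}$ and $w_1\geq\dots\geq w_n$. Then $[\fg,X_a]$ lies in the span of $X_1,\dots,X_{a-1}$. Let $\theta_1,\dots,\theta_n$ be the dual basis, and give $\theta_{a_1}\we\dots\we\theta_{a_q}$ the {\bf weight} $w_{a_1}+\dots+w_{a_q}$. We denote the exterior derivative on left invariant forms by $\D$. Using the left invariant trivialization, we regard a differential form $\om$ on $G$ as a function with values in $\La^*\fg^*$. Then
\begin{equation}
\label{eqn_d}
d\om=\D\om+\sum_a\theta_a\we X_a\om\,,
\end{equation}
where $\D$ is applied pointwise and $X_a$ differentiates the coefficients.

We make the same choices for $H$. A linear map $T:\La^*\fh^*\to\La^*\fg^*$ decomposes as $T=\sum_{m\in\mathbb Z}T_m$, where $T_m$ lowers the weight by exactly $m$. For $r\geq1$ we put
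$$
\|T\|_r=\max_m\,r^{-m}\|T_m\|\,.
$$
The norms $\|\cdot\|_r$ and $\|\cdot\|_{r'}$ are uniformly comparable when $r/r'$ stays in a compact subset of $(0,\infty)$. In the same way $\D=\sum_{m\geq0}\D_m$, and $\D_0$ is the differential of $\fg_\infty$.

If $F$ is a smooth map from an open subset of $G$ to $H$, then pullback of left invariant forms at $x$ is a linear map $F^*(x):\La^*\fh^*\to\La^*\fg^*$. A bound on $\|F^*(x)\|_r$ is equivalent, uniformly in $r$, to a bound on the differential of $\de_r^{-1}F\de_r:G_r\to H_r$ at $\de_r^{-1}x$, expressed in the left invariant frames.

\subsection{The spectral sequence}
Let $W_w\subset\La^*\fg^*$ be the span of the forms of weight at most $w$. This is an increasing multiplicative filtration by subcomplexes. It does not depend on the $V_i$, because $W_w\cap\fg^*$ is the annihilator of $C^{w+1}\fg$. Its spectral sequence is given by
\begin{align*}
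Z_j^{q,w}&=\{\al\in W_w\cap\La^q\fg^*\mid \D\al\in W_{w-j}\}\,,&& j\geq-1\,,\\
E_j^{q,w}&=Z_j^{q,w}\big/\big(Z_{j-1}^{q,w-1}+\D Z_{j-1}^{q-1,w+j-1}\big)\,,&& j\geq0\,,
\end{align*}
with $d_j:E_j^{q,w}\to E_j^{q+1,w-j}$ induced by $\D$. The inclusions $Z_{j+1}^{q,w}\subset Z_j^{q,w}$ induce isomorphisms of algebras $E_{j+1}\simeq H(E_j,d_j)$; see \cite[Chapter 2]{McC}.

\begin{definition}
A linear map $\Phi:\La^*\fh^*\to\La^*\fg^*$ of degree $0$ is {\bf filtered} if $\Phi_m=0$ for $m<0$. A filtered map is a {\bf $k$-chain map} if $(\D\Phi-\Phi\D)_m=0$ for $0\leq m\leq k$.
\end{definition}

\begin{lemma}
\label{lem_k_chain}
A $k$-chain map $\Phi$ induces maps $\phi_j:E_j(\fh)\to E_j(\fg)$ for $j\leq k+1$, with $\phi_0=\Phi_0$. For $j\leq k$ we have $\phi_jd_j=d_j\phi_j$ and $\phi_{j+1}=H(\phi_j)$. If $\Phi_0$ is multiplicative, or bijective, then so is every $\phi_j$.
\end{lemma}

\begin{proof}
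We omit the degree from the notation. The map $\Theta=\D\Phi-\Phi\D$ satisfies $\Theta W_w\subset W_{w-k-1}$ and $\D\Theta=-\Theta\D$.

Let $j\leq k+1$. The first property of $\Theta$ gives $\Phi Z_j^w\subset Z_j^w$. If $\be\in Z_{j-1}^{w+j-1}$, then $\Theta\be\in W_{w-1}$ and $\D\Theta\be=-\Theta\D\be\in W_{w-j}$. Hence
$$
\Phi\D\be=\D\Phi\be-\Theta\be\in\D Z_{j-1}^{w+j-1}+Z_{j-1}^{w-1}\,,
$$
and $\phi_j$ is well defined.

If $j\leq k$ and $\al\in Z_j^w$, then $\Theta\al\in W_{w-j-1}$ and $\D\Theta\al=-\Theta\D\al\in W_{w-2j}$. So $\Theta\al\in Z_{j-1}^{w-j-1}$, and it represents zero in $E_j^{w-j}$. This gives $\phi_jd_j=d_j\phi_j$. Since $\phi_j$ and $\phi_{j+1}$ are both induced by $\Phi$, we have $\phi_{j+1}=H(\phi_j)$. The last assertion follows by induction on $j$.
\end{proof}

\begin{lemma}
\label{lem_degenerate}
If $s,q\geq2$ and $j\geq(q-1)(s-1)$, then $E_j^{p,*}=E_\infty^{p,*}$ for $p\leq q$.
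\end{lemma}

\begin{proof}
Let $p\geq1$, and let $\al$ be a $\D_0$-closed $p$-form of weight $w>(p-1)s+1$. No monomial of $\al$ has a factor of weight $1$, so $i_X\al=0$ for $X\in V_1$. By Cartan's formula, the kernel of a closed form is a subalgebra. Since $V_1$ generates $\fg_\infty$, we get $\al=0$.

Hence $E_1^{p,w}=0$ unless $p\leq w\leq(p-1)s+1$. If $j\geq1$ and $d_j$ is nonzero in degree $p$, it follows that $j\leq(p-1)s+1-(p+1)=(p-1)(s-1)-1$. All differentials vanish in degree $0$.
\end{proof}

\subsection{Sublinearly Lipschitz maps and their differentials}
We follow \cite{C19}. Let $v:[0,\infty)\to[1,\infty)$ be nondecreasing, with $v(r)=o(r)$. A map $f:G\to H$ is {\bf $v$-Lipschitz} if for some $L$ and all $x,y\in G$,
$$
\dist(f(x),f(y))\leq L\dist(x,y)+v(|x|+|y|)\,.
$$
It is a {\bf $v$-equivalence} if in addition, for all $x,y\in G$ and $z\in H$,
\begin{gather*}
\dist(f(x),f(y))\geq L^{-1}\dist(x,y)-v(|x|+|y|)\,,\\
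\dist(z,f(G))\leq v(|z|)\,.
\end{gather*}
The prefixes $O(u)$ and $o(u)$ mean that one can take $v=O(u)$ and $v=o(u)$, respectively. Both $O(r^e)$-equivalence and $o(r^e)$-equivalence are symmetric relations \cite[\S2]{C19}.

Let $f$ be $v$-Lipschitz, and put $f^S=\de_S^{-1}f\de_S$. By \eqref{eqn_ball_box},
$$
\hn{f^S(x)^{-1}\cdot_Sf^S(y)}\leq C\hn{x^{-1}\cdot_Sy}+o(1)
$$
as $S\to\infty$, locally uniformly in $x$ and $y$. Also $f^S(0)\to0$. By the Arzel\`a--Ascoli argument, $f^{S_i}$ converges locally uniformly along some sequence $S_i\to\infty$. The limit $f^\infty:G_\infty\to H_\infty$ is Lipschitz for the Carnot--Carath\'eodory metrics. Pansu's theorem \cite{P89} states that for almost every $p\in G_\infty$ the maps
\begin{equation}
\label{eqn_pansu}
y\mapsto\de_t^{-1}\big(f^\infty(p)^{-1}\cdot_\infty f^\infty(p\cdot_\infty\de_ty)\big)
\end{equation}
converge locally uniformly, as $t\to0$, to a graded homomorphism $A$. Any such $A$ is an {\bf asymptotic differential} of $f$. If $f$ is an equivalence, then $f^\infty$ is bilipschitz, so $A$ is injective. By symmetry $\dim G=\dim H$, so $A$ is an isomorphism.

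\begin{lemma}
\label{lem_balls}
Let $0<e\leq1$, and let $A$ be an asymptotic differential of an $o(r^e)$-Lipschitz map $f$ with constant $L$. There are maps $f_j:G\to H$ and numbers $\rho_j,R_j\to\infty$ with $\rho_j=o(R_j^e)$, such that
\begin{equation}
\label{eqn_coarse_lip}
\dist(f_j(x),f_j(y))\leq L\dist(x,y)+\rho_j\quad\text{for }x,y\in B(2R_j)\,,
\end{equation}
and $\de_{R_j}^{-1}f_j\de_{R_j}\to A$ locally uniformly.
\end{lemma}

\begin{proof}
Let $S_i$ and $p$ be as above. For an index $i=i(j)$ to be chosen, put
\begin{gather*}
x_j=\de_{S_i}p\,,\qquad R_j=S_i/j\,,\qquad\rho_j=j+v(2|x_j|+4R_j)\,,\\
f_j(x)=f(x_j)^{-1}f(x_jx)\,.
\end{gather*}
Then \eqref{eqn_coarse_lip} holds. Fix $j$ and let $i\to\infty$. Since $|x_j|=O(S_i)$, we have $\rho_j/R_j^e\to0$. Moreover $\de_{R_j}^{-1}f_j\de_{R_j}$ converges locally uniformly to the map \eqref{eqn_pansu} with $t=1/j$. So it suffices to let $i(j)$ grow fast enough.
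\end{proof}

\subsection{Averages}
Lebesgue measure on $\fg$ is a bi-invariant Haar measure on $G$. Fix a nonnegative $\chi\in C_c^\infty(G)$ with integral $1$, and put $\chi_R=R^{-\nu}\chi\circ\de_R^{-1}$. By \eqref{eqn_ball_box}, we may choose the support of $\chi$ so small that $\chi_R$ is supported in $B(R)$ for all large $R$. Rescaling to $G_R$ shows that
\begin{equation}
\label{eqn_chi}
\|X_a\chi_R\|_{L^1}\leq CR^{-w_a}\,.
\end{equation}
For a vector valued function $u$ on $B(R)$ we put $\av u_R=\int\chi_Ru$. If $\om$ is a smooth form, then \eqref{eqn_d} and integration by parts give
\begin{equation}
\label{eqn_parts}
\D\av\om_R-\av{d\om}_R=\sum_a\theta_a\we\int(X_a\chi_R)\,\om\,.
\end{equation}
Now let $P$ be a smooth function on $B(R)$ whose values are linear maps $\La^*\fh^*\to\La^*\fg^*$, and let $dP$ be the map $\al\mapsto d(P\al)$. Multiplication by $\theta_a$ raises the weight by $w_a$. So \eqref{eqn_chi} and \eqref{eqn_parts} imply
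\begin{equation}
\label{eqn_average}
\big\|\D\av P_R-\av{dP}_R\big\|_r\leq C\,\frac rR\,\sup_{B(R)}\|P\|_r\,,\qquad 1\leq r\leq R\,.
\end{equation}

\section{Proof of Theorem~\ref{thm_main}}
\label{sec_main}

Let $f_j$, $\rho_j$ and $R_j$ be as in Lemma~\ref{lem_balls}. The exponent $e$ is arbitrary until the last step. We take $j$ large and write $\rho=\rho_j$, $R=R_j$ and $U=B(2R)$. The constants $C$ and $K$ do not depend on $j$ or on the scale $r$.

We will use the interpolation
$$
\sigma(y,z,t)=y\exp\big(t\log(y^{-1}z)\big)\,,\qquad y,z\in H\,,\quad t\in[0,1]\,.
$$
It commutes with left translations, and $\de_r$ conjugates it to the map given by the same formula in $H_r$.

\begin{lemma}
\label{lem_smooth}
There is a $K$ such that for every $r\in[\rho,R]$ there is a smooth map $F_r:U\to H$ with $\dist(F_r,f_j)\leq Kr$ and $\|F_r^*\|_r\leq K$ on $U$.
\end{lemma}

\begin{proof}
By \eqref{eqn_ball_box} there is a compactly supported smooth function $\psi:\fg\to[0,1]$ which equals $1$ on $\de_r^{-1}B(2r)$ for all $r\geq1$. Let $p_1,\dots,p_N$ be a maximal $r$-separated subset of $U$, and put $\psi_i(x)=\psi(\de_r^{-1}(p_i^{-1}x))$. The support of $\psi_i$ lies within distance $Cr$ of $p_i$. Since the volume of $B(t)$ is comparable to $t^\nu$ for $t\geq1/2$, each point lies in a bounded number of these supports. Let $F^{(0)}$ be a constant map, and define
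$$
F^{(i)}(x)=\sigma\big(F^{(i-1)}(x),f_j(p_i),\psi_i(x)\big)\,,\qquad F_r=F^{(N)}\,.
$$

Fix $x\in U$. Some $\psi_i$ equals $1$ near $x$, so $F^{(i)}=f_j(p_i)$ near $x$. A later step $l$ changes the germ at $x$ only if $x$ lies in the support of $\psi_l$. There are boundedly many such $l$. For these indices, and for $l=i$, the points
$$
a_l=\de_r^{-1}(p_l^{-1}x)\,,\qquad b_l=\de_r^{-1}\big(f_j(x)^{-1}f_j(p_l)\big)
$$
are bounded, by \eqref{eqn_ball_box}, \eqref{eqn_coarse_lip} and $r\geq\rho$. Near $y=0$, the map
$$
y\mapsto\de_r^{-1}\big(f_j(x)^{-1}F_r(x\de_ry)\big)
$$
is therefore obtained from the points $b_l$ by a bounded number of interpolations in $H_r$, with parameters $\psi(a_l\cdot_ry)$. Its value and its differential at $0$ are bounded uniformly. These are the two required estimates.
\end{proof}

Let $\caln$ be the vector space of maps $\D_0T+T\D_0$, where $T:\La^*\fh^*\to\La^*\fg^*$ has degree $-1$ and preserves the weight.

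\begin{lemma}
\label{lem_homotopy}
Let $1\leq r\leq R$, and let $F,F':U\to H$ be smooth maps with $\dist(F,F')\leq Kr$ and $\|F^*\|_r,\|F'^*\|_r\leq K$ on $U$. Then
$$
\dist\Big(\big(\av{F'^*}_R-\av{F^*}_R\big)_0\,,\,\caln\Big)\leq C\Big(\frac1r+\frac rR\Big)\,,
$$
where $C$ depends only on $K$, $G$ and $H$.
\end{lemma}

\begin{proof}
Consider the homotopy $\Sigma(x,t)=\sigma(F(x),F'(x),t)$. In left invariant frames, the differential of $\sigma$ at $(y,z,t)$ depends only on $y^{-1}z$ and $t$. Since $\de_r^{-1}(F(x)^{-1}F'(x))$ is bounded, the rescaled homotopy, with domain in $G_r\times[0,1]$ and values in $H_r$, has bounded differential in these frames. So the operator $P\al=\int_0^1i_{\D/\D t}\Sigma^*\al\,dt$ satisfies $\|P\|_r\leq C$ on $U$.

Average the homotopy formula $F'^*-F^*=dP+P\D$, and put $T=\av P_R$. By \eqref{eqn_average},
$$
\big\|\av{F'^*}_R-\av{F^*}_R-\D T-T\D\big\|_r\leq C\,\frac rR\,.
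$$
Finally,
$$
(\D T+T\D)_0=\D_0T_0+T_0\D_0+\sum_{m\geq1}(\D_mT_{-m}+T_{-m}\D_m)\,,
$$
and $\|T_{-m}\|\leq Cr^{-m}$.
\end{proof}

We now smooth at the smallest available scale and average at the largest one:
$$
\Psi^j=\av{F_\rho^*}_R\,,\qquad\Phi^j=\sum_{m\geq0}\Psi^j_m\,.
$$
The map $\Phi^j$ is filtered. Since $\|\Psi^j\|_\rho\leq K$, we have
\begin{equation}
\label{eqn_truncate}
\|\Psi^j-\Phi^j\|\leq C/\rho\,.
\end{equation}
Since $dF_\rho^*=F_\rho^*\D$, the estimate \eqref{eqn_average} gives $\|\D\Psi^j-\Psi^j\D\|_\rho\leq C\rho/R$. Therefore
\begin{equation}
\label{eqn_almost_chain}
\big\|(\D\Phi^j-\Phi^j\D)_m\big\|\leq C\Big(\frac1\rho+\frac{\rho^{m+1}}R\Big)\,,\qquad m\geq0\,.
\end{equation}

The map $f_j$ is known to be close to $A$ only at scale $R$, and its smoothing at scale $\rho$ may be quite different. To identify $\Phi^j_0$ we pass through the intermediate scales.

\begin{lemma}
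\label{lem_leading}
$\dist(\Phi^j_0-A^*,\caln)\to0$ as $j\to\infty$.
\end{lemma}

\begin{proof}
Fix $\lambda\in(0,1)$. For large $j$ there is an $N\geq0$ such that $\bar r=2^N\rho$ lies in $(\lambda R/2,\lambda R]$. After enlarging $K$, Lemma~\ref{lem_homotopy} applies to $F_r$ and $F_{2r}$ for $r=\rho,2\rho,\dots,2^{N-1}\rho$. Summing two geometric series, we get
\begin{equation}
\label{eqn_telescope}
\dist\Big(\Phi^j_0-\big(\av{F_{\bar r}^*}_R\big)_0\,,\,\caln\Big)\leq C\Big(\frac1\rho+\lambda\Big)\,.
\end{equation}

Let $F:G\to H$ be the smooth map given by $A$ in exponential coordinates. It commutes with the dilations. As a map $G_\infty\to H_\infty$ it is a homomorphism, whose differential in left invariant frames is the constant $A$. Hence the differential of $F:G_R\to H_R$ converges to $A$ uniformly on bounded sets, that is,
$$
\sup_U\|F^*-A^*\|_R\to0\,.
$$
In particular $(\av{F^*}_R)_0\to A^*$. Since $\lambda$ is fixed, we also have $\sup_U\|F^*-A^*\|_{\bar r}\to0$. By Lemma~\ref{lem_balls} and \eqref{eqn_ball_box}, $\sup_U\dist(F,f_j)=o(R)=o(\bar r)$.

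So for large $j$ Lemma~\ref{lem_homotopy} applies to $F$ and $F_{\bar r}$ at scale $\bar r$, with a constant independent of $\lambda$. Together with \eqref{eqn_telescope} this gives
$$
\limsup_{j\to\infty}\,\dist(\Phi^j_0-A^*,\caln)\leq C\lambda\,.
$$
Now let $\lambda\to0$.
\end{proof}

To finish the proof, take $e=1/(k+1)$, so that $\rho^{k+1}/R\to0$. On the finite dimensional space of filtered maps, consider the linear map
$$
\mathcal L(\Phi)=\Big(\Phi_0\bmod\caln\,,\ \big((\D\Phi-\Phi\D)_m\big)_{0\leq m\leq k}\Big)\,.
$$
By \eqref{eqn_almost_chain} and Lemma~\ref{lem_leading}, $\mathcal L(\Phi^j)\to(A^*\bmod\caln,0)$. The sequence $\Phi^j$ may be unbounded, but $\mathcal L$ does not depend on $j$ and its image is closed. Hence there is a $k$-chain map $\Phi'$ with $\Phi'_0=A^*+\D_0T+T\D_0$, where $T$ has degree $-1$ and preserves the weight. The map $\D T+T\D$ is a filtered chain map, so
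$$
\Phi=\Phi'-\D T-T\D
$$
is a $k$-chain map with $\Phi_0=A^*$. Theorem~\ref{thm_main} now follows from Lemma~\ref{lem_k_chain}. \qed

\begin{proof}[Proof of Corollary~\ref{cor_betti}]
The groups have the same step, since $\fg_\infty\simeq\fh_\infty$. Apply Theorem~\ref{thm_main} with $k+1=(q-1)(s-1)$. By Lemma~\ref{lem_degenerate}, for both groups $b_p=\dim E_{k+1}^{p,*}$ when $p\leq q$.
\end{proof}

\section{Proof of Theorem~\ref{thm_products}}

We need a div-curl lemma on $G$ with a polynomial rate. Let $Z^q(\fg)$ be the kernel of $\D$ on $\La^q\fg^*$. We write $|\om|$ for the pointwise norm of a form, and put
$$
M=\nu+s+1\,,\qquad c=\tfrac12(2M)^{-n}\,.
$$

\begin{lemma}
\label{lem_decompose}
Let $R$ be large, and let $\be$ be a smooth closed $q$-form on $B(2R)$ with $|\be|\leq1$. Then $\be=\be'+d\gamma+\eps$ on $B(3R/2)$, where $\be'$ takes values in $Z^q(\fg)$ and
$$
|\be'|\leq C\,,\qquad|\gamma|\leq CR^{1/4}\,,\qquad|\eps|+\sum_a|X_a\be'|\leq CR^{-c}\,.
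$$
\end{lemma}

\begin{proof}
Put $\eta_0=R^{-1/2}$ and $\eta_a=\eta_{a-1}^{1/(2M)}$, so that $\eta_n=R^{-c}$. Starting from $\be_0=\be$, we construct decompositions $\be=\be_a+d\gamma_a+\eps_a$ with
$$
|\be_a|\leq C\,,\qquad|\gamma_a|\leq CR^{1/4}\,,\qquad|\eps_a|+|d\be_a|+\sum_{b\leq a}|X_b\be_a|\leq C\eta_a\,.
$$
Each step reduces the radius of the domain by at most $CR^{1/4}$.

Suppose $\be_{a-1}$ has been constructed. Put $X=X_a$ and $\ell=1/\eta_a$, so that
$$
\ell^M\leq R^{1/4}\,,\qquad\ell^M\eta_{a-1}\leq\eta_a\,.
$$
Let $\tau_t\om(x)=\om(x\exp tX)$, where only the coefficients are translated. For $Y\in\fg$ we have
$$
Y\tau_t\om=\tau_t\big((\Ad_{\exp(-tX)}Y)\om\big)\,.
$$
The vector $\Ad_{\exp(-tX)}Y-Y$ lies in the span of $X_1,\dots,X_{a-1}$, and it is a polynomial in $t$ of degree less than $s$. By \eqref{eqn_d} and the induction hypothesis,
\begin{equation}
\label{eqn_shift}
|d\tau_t\be_{a-1}|+\sum_{b<a}|X_b\tau_t\be_{a-1}|\leq C\ell^s\eta_{a-1}\qquad\text{for }|t|\leq\ell\,.
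\end{equation}

Pullback by the flow of $X$ equals $e^{tN}\tau_t$, where $N$ is the Lie derivative along $X$ on $\La^*\fg^*$. Since $N$ strictly lowers the weight, $e^{tN}$ is a polynomial in $t$ of degree at most $\nu$. Cartan's formula gives
$$
e^{tN}\tau_t-1=dh_t+h_td\,,\qquad h_t=\int_0^ti_Xe^{uN}\tau_u\,du\,,
$$
and for $|t|\leq\ell$ the operator $h_t$ increases sup norms by a factor of at most $C\ell^{\nu+1}$. Applying this identity to $\tau_{-t}\be_{a-1}$, we get
\begin{equation}
\label{eqn_cartan}
e^{tN}\be_{a-1}=\tau_{-t}\be_{a-1}+d(h_t\tau_{-t}\be_{a-1})+h_t(d\tau_{-t}\be_{a-1})\,.
\end{equation}

Fix $\kappa\in C_c^\infty(-1,1)$ with $\int\kappa=1$ and $\int t^i\kappa(t)\,dt=0$ for $1\leq i\leq\nu$. Integrate \eqref{eqn_cartan} against $\ell^{-1}\kappa(t/\ell)\,dt$. The left side becomes $\be_{a-1}$. The three terms on the right define $\be_a$, $\gamma_a-\gamma_{a-1}$ and $\eps_a-\eps_{a-1}$, which are bounded by $C$, $C\ell^M$ and $C\ell^M\eta_{a-1}$, respectively. The bounds on $d\be_a$ and on $X_b\be_a$ for $b<a$ follow from \eqref{eqn_shift}. Integration by parts in $t$ gives $|X_a\be_a|\leq C/\ell=C\eta_a$. This completes the induction.

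By \eqref{eqn_d} we have $|\D\be_n|\leq CR^{-c}$. Let $\be'$ be the image of $\be_n$ under a fixed linear projection onto $Z^q(\fg)$. Then $|\be_n-\be'|\leq CR^{-c}$, and the lemma follows.
\end{proof}

For $q_1,\dots,q_l\geq1$, let $Q_{q_1,\dots,q_l}(\fg)$ be the span of $Z^{q_1}(\fg)\we\dots\we Z^{q_l}(\fg)$ and of the $\D$-exact forms of the same degree. Thus it consists of the cocycles whose classes lie in $H^{q_1}(\fg)\cdots H^{q_l}(\fg)$. For $l=0$ we let it be $\La^0\fg^*$.

\begin{lemma}
\label{lem_div_curl}
Let $R$ be large, and let $\om_1,\dots,\om_l$ be smooth closed forms on $B(2R)$, of degrees $q_1,\dots,q_l$, with $|\om_i|\leq1$. Then
$$
\dist\big(\av{\om_1\we\dots\we\om_l}_R\,,\,Q_{q_1,\dots,q_l}(\fg)\big)\leq CR^{-(c/2)^l}\,.
$$
\end{lemma}

\begin{proof}
The case $l=0$ is trivial, and we argue by induction. Put $\om=\om_1\we\dots\we\om_{l-1}$, and write $\om_l=\be'+d\gamma+\eps$ as in Lemma~\ref{lem_decompose}. The term $\av{\om\we\eps}_R$ is $O(R^{-c})$. By \eqref{eqn_chi} and \eqref{eqn_parts}, the term $\av{\om\we d\gamma}_R=\pm\av{d(\om\we\gamma)}_R$ is within $CR^{-3/4}$ of a $\D$-exact form.

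To treat $\av{\om\we\be'}_R$, put $r=R^{c/2}$ and let $|y|\leq r$. Integrating along a geodesic from the identity to $y$ gives
$$
\int|\chi_R(xy)-\chi_R(x)|\,dx\leq C\,\frac rR\,,\qquad\sup_{x\in B(R)}|\be'(xy)-\be'(x)|\leq CR^{-c/2}\,.
$$
By right invariance of the measure,
$$
\av{\om\we\be'}_R=\int\chi_R(x)\,\om(xy)\we\be'(x)\,dx+O(R^{-c/2})\,.
$$
Now integrate against $\chi_r(y)\,dy$. For $x\in B(R)$, the induction hypothesis applies to the left translates $y\mapsto\om_i(xy)$. It shows that $\int\chi_r(y)\om(xy)\,dy$ is within $Cr^{-(c/2)^{l-1}}=CR^{-(c/2)^l}$ of $Q_{q_1,\dots,q_{l-1}}(\fg)$. Since $\be'(x)$ is a bounded element of $Z^{q_l}(\fg)$, the lemma follows.
\end{proof}

We can now prove Theorem~\ref{thm_products}. Sublinearly equivalent groups have the same $n$, $s$ and $\nu$, and $s$ and $\nu$ are bounded in terms of $n$. So we may choose $e>0$, depending only on $n$, with
$$
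2e\leq\min\Big\{\frac1{\nu+1}\,,\ \frac{(c/2)^n}{n\nu}\Big\}\,.
$$
Let $f:G\to H$ be an $O(r^e)$-equivalence with asymptotic differential $A$. Apply Lemma~\ref{lem_balls} with exponent $2e$, and define $\Psi^j$ and $\Phi^j$ as in Section~\ref{sec_main}.

Let $l\leq n$ and $\al_i\in Z^{q_i}(\fh)$; longer products vanish. The forms $F_\rho^*\al_i$ are closed and bounded by $C\rho^\nu$ on $B(2R)$. By Lemma~\ref{lem_div_curl} and \eqref{eqn_truncate},
$$
\dist\big(\Phi^j(\al_1\we\dots\we\al_l)\,,\,Q_{q_1,\dots,q_l}(\fg)\big)\leq C\Big(\frac1\rho+\rho^{n\nu}R^{-(c/2)^n}\Big)\longrightarrow0\,.
$$
Take $k=\nu$ in the definition of $\mathcal L$, and append to $\mathcal L$ the components
$$
\Phi(\al_1\we\dots\we\al_l)\bmod Q_{q_1,\dots,q_l}(\fg)\,,
$$
where $l\leq n$ and the $\al_i$ run over bases of the spaces $Z^{q_i}(\fh)$. The enlarged map is still linear, so its image is closed. The correction $\D T+T\D$ sends closed forms to exact forms, so it does not change the new components. Hence the argument at the end of Section~\ref{sec_main} produces a $\nu$-chain map $\Phi$ with $\Phi_0=A^*$ on which all the new components vanish.

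All weights lie between $0$ and $\nu$, so $\Phi$ is a chain map. Since $\Phi_0$ is bijective, $\Phi$ is an isomorphism of filtered complexes. By Lemma~\ref{lem_k_chain} it induces an algebra isomorphism on $E_{\nu+1}=E_\infty=\gr H^*$. On cohomology it maps $H^{q_1}(\fh)\cdots H^{q_l}(\fh)$ injectively into $H^{q_1}(\fg)\cdots H^{q_l}(\fg)$. Exchanging the roles of $G$ and $H$ shows that these two spaces have the same dimension. \qed

\section{Examples}
\label{sec_examples}

\subsection{Proof of Proposition~\ref{prop_sharp}}
We use a family of central products studied in \cite{LIPT,GLP}. Put $s=k+2$. Let $\fg$ have basis $X,Y_1,\dots,Y_s,P_1,P_2$ and nonzero brackets $[X,Y_i]=Y_{i+1}$ for $i<s$. Let $\fh$ have the same basis and the additional bracket $[P_1,P_2]=Y_s$. In both algebras $Y_i$ has weight $i$, and $X$, $P_1$, $P_2$ have weight $1$. We have $\fh_\infty=\fg_\infty=\fg$. Let $\xi,\zeta_1,\dots,\zeta_s,\pi_1,\pi_2$ be the dual basis.

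The two differentials differ by a term which lowers the weight by $k$. So the identity $\La^*\fh^*\to\La^*\fg^*$ is a $(k-1)$-chain map, and it identifies $E_k(\fh)$ with $E_k(\fg)=H^*(\fg)$. In $\La^*\fh^*$ we have
$$
\D(\xi\we\zeta_s)=\xi\we\pi_1\we\pi_2\,.
$$
The right side is not exact in $\La^*\fg^*$, because it is nonzero on the abelian subalgebra spanned by $X,P_1,P_2$. Thus $d_k\neq0$ on $E_k^{2,s+1}(\fh)$, whereas $d_j=0$ on $E_j(\fg)$ for all $j\geq1$. It follows that $\dim E_{k+1}(\fh)<\dim E_{k+1}(\fg)$ and $b_2(\fh)<b_2(\fg)$.

We claim that the identity map in exponential coordinates is an $O(r^{1/(s-1)})$-equivalence. Let $r=1+|x|+|y|$ and $D=1+\dist_G(x,y)$. By \eqref{eqn_ball_box}, the values of $r$ in $G$ and in $H$ are comparable. By the Baker--Campbell--Hausdorff formula, the products $x^{-1}y$ in the two groups differ by $tY_s$, where
$$
|t|=\tfrac12\big|(\pi_1\we\pi_2)(x,y-x)\big|\leq CrD\,.
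$$
Here we used that $\pi_1$ and $\pi_2$ are homomorphisms to $\R$. By \eqref{eqn_ball_box} and Young's inequality,
$$
\dist_H(x,y)\leq C\big(D+(rD)^{1/s}\big)\leq C'\big(D+r^{1/(s-1)}\big)\,.
$$
The same argument applies with $G$ and $H$ exchanged. Since $s-1=k+1$, this proves the proposition. \qed

\subsection{The five-dimensional example}
For $a\in\{0,1\}$, let $\fg_a^*$ have basis $x,y,t,z,w$, where $x,y,t$ are closed and
$$
\D z=xy\,,\qquad\D w=xz+a\,yt\,.
$$
We omit the wedge signs. The Carnot algebra of $\fg_1$ is $\fg_0$, the product of the Engel algebra with $\R$. The space $Z^2(\fg_a)$ is spanned by
$$
xy\,,\quad xt\,,\quad yt\,,\quad xz\,,\quad yz\,,\quad\om=xw+a\,zt\,.
$$
The exact $4$-forms are spanned by $xytz$ and $xytw$. Hence $H^2(\fg_a)\cdot H^2(\fg_a)$ is spanned by the classes of $yz\,\om=xyzw$ and $\om^2=2a\,xwzt$, and it has dimension $1+a$. By Theorem~\ref{thm_products}, the two groups are not $O(r^e)$-equivalent for small $e>0$. In particular they are not $O(\log r)$-equivalent.

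\end{document}
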